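\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The length of transformation and matrix semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length $l(S)$ of a finite semigroup $S$ is the maximal length of a chain of subsemigroups. We determine $l(S)$, up to an explicit error term, by showing that every chain is governed by an analogue of a Borel subgroup. We then prove that the semigroup $T_n$ of all transformations of an $n$-element set satisfies
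\[
\lim_{n \to \infty} \frac{l(T_n)}{n^n} = \frac{1}{e^2-2e+2} = 0.2530\ldots,
\]
which answers a question of Cameron, Gadouleau, Mitchell and P\'eresse. We also obtain asymptotic formulae for the length of the semigroup of order-preserving transformations, and of the semigroup of all $n \times n$ matrices over a fixed finite field.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a finite group $G$, let $l(G)$ be the largest number of strict inclusions in a chain of subgroups. This invariant is known for many of the standard families. Cameron, Solomon and Turull \cite{CST} computed it for symmetric groups, where it is roughly $3n/2$ in degree $n$. For groups of Lie type over suitably large fields, Solomon and Turull \cite{ST} showed that a longest chain can be routed through a Borel subgroup.

Burness, Liebeck and Shalev \cite{BLS} studied chains of connected subgroups of algebraic groups, and here the picture is particularly clear. They prove that a simple algebraic group of rank $r$ with Borel subgroup $B$ has length
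\begin{equation}\label{e:bls}
\dim B + r.
\end{equation}
Their method is to use additivity over normal subgroups, and then to follow a chain downwards, showing that nothing is gained by avoiding parabolic subgroups. Thus $r$ steps are spent on refining a flag, and most of the others on dismantling a unipotent group one dimension at a time.

In this paper we apply this idea to finite semigroups. The \emph{length} $l(S)$ of a finite semigroup $S$ is the largest $t$ for which there is a chain
\[
S = S_0 > S_1 > \cdots > S_t
\]
of nonempty subsemigroups. Ganyushkin and Livinsky \cite{GL} found the length of the symmetric inverse monoid, and Cameron, Gadouleau, Mitchell and P\'eresse \cite{CGMP} gave formulae for all finite inverse and completely regular semigroups. The basic example, the full transformation semigroup $T_n$, has proved more difficult. It is shown in \cite{CGMP} that
\begin{equation}\label{e:cgmp}
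l(T_n) \geqs (e^{-2}-o(1))\,n^n,
\end{equation}
and the authors ask whether $l(T_n)/n^n$ converges, what the limit is, and whether the constant $e^{-2}$ can be improved. As far as we are aware, \eqref{e:cgmp} is the best published estimate, and no upper bound of the form $cn^n$ with $c<1$ has been recorded.

To state our results we need some notation (see \cite{Howie} for the background). By Rees's theorem, a regular $\J$-class $J$ of $S$ can be identified with a set $I \times G_J \times \Lambda$, where $G_J$ is a group. We call the elements of $I$ \emph{rows} and the elements of $\Lambda$ \emph{columns}, and we set $r_J = |I|$ and $c_J = |\Lambda|$. There is an adjacency relation $\lambda \sim i$ between columns and rows, such that the product $(i,g,\lambda)(j,h,\mu)$ lies in $J$ if and only if $\lambda \sim j$. In this case it equals $(i,gP_{\lambda j}h,\mu)$, where $P_{\lambda j} \in G_J$ depends only on $\lambda$ and $j$.

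A total order on $I \sqcup \Lambda$ is \emph{admissible} if $\lambda < i$ whenever $\lambda \sim i$. Its \emph{area} is the number of pairs $(i,\lambda) \in I \times \Lambda$ with $i<\lambda$, and $a(J)$ denotes the largest area of an admissible order. Put $N(J) = |G_J|\,a(J)$ if $J$ is regular and $N(J) = |J|$ otherwise, and let $N(S) = \sum_J N(J)$, the sum being over all $\J$-classes.

\begin{theorem}\label{t:gen}
Let $S$ be a finite semigroup. Then
\[
N(S) \leqs l(S) \leqs N(S) - 1 + \sum_{J\;{\rm regular}} \big(r_J+c_J-1+\min(r_J,c_J)\,l(G_J)\big).
\]
\end{theorem}

This is the analogue of \eqref{e:bls}. An admissible order plays the part of a Borel subgroup, and the elements $(i,g,\lambda)$ with $i<\lambda$ form its unipotent radical. The terms $r_J+c_J-1$ and $\min(r_J,c_J)\,l(G_J)$ correspond to the refinement of the flag and to the torus, respectively. For inverse semigroups, the upper bound coincides with the exact formula in \cite{CGMP}.

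Our main result answers the question on $T_n$.

\begin{theorem}\label{t:tn}
We have
\[
\lim_{n \to \infty} \frac{l(T_n)}{n^n} = \frac{1}{e^2-2e+2} = 0.2530\ldots
\]
\end{theorem}

For comparison, $e^{-2} = 0.1353\ldots$. The lower bound in Theorem \ref{t:tn} comes from an explicit lexicographic order. For the upper bound we prove an asymptotically sharp isoperimetric inequality for transversals of set partitions (Proposition \ref{p:iso}). We do not obtain a useful rate of convergence.

Lower bounds are also given in \cite{CGMP} for the semigroup $O_n$ of order-preserving transformations of $[n] = \{1, \ldots, n\}$, and for the multiplicative semigroup $M_n(q)$ of $n \times n$ matrices over $\F_q$. We determine the asymptotics in both cases. In the first, the longest chain accounts for half of the semigroup, just as \eqref{e:bls} is about half the dimension of a classical group of large rank.

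\begin{theorem}\label{t:on}
We have $l(O_n) = \left(\frac{1}{2}+O(n^{-1/2})\right)|O_n|$.
\end{theorem}

Matrix semigroups behave differently, since their length is an exponentially small fraction of their order.

\begin{theorem}\label{t:mat}
Fix a prime power $q$ and set $\gamma_q = \prod_{i \geqs 1}(1-q^{-i})$. Then, as $n \to \infty$,
\[
l(M_n(q)) = \left(\frac{\gamma_q}{q-1}+o(1)\right) n\,q^{n^2-n}.
\]
\end{theorem}

This is proved in Section \ref{s:mat}, where we will see that the main term comes from a complete flag in $\F_q^n$.

Let us record the sources of the other ideas we use. The bound \eqref{e:cgmp} is obtained from sets of rows and columns with no adjacent pair, called \emph{leagues} in \cite{CGMP}, and an admissible order amounts to a nested family of leagues. The digraphs in Section \ref{ss:gen} are close to those used to describe maximal subsemigroups (see \cite{GGR, DMW}). In Section \ref{ss:upper}, the combination of a monotonicity argument with a junta theorem follows Dinur and Friedgut \cite{DF}, and the regularity step is of a standard kind (see \cite{Jones, KL}). Lemma \ref{l:hit} is a relative of the ``it ain't over till it's over'' theorem of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}.

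\section{Preliminaries}\label{s:prel}

A subset $T$ of a $\J$-class $J$ is \emph{closed} if $T^2 \cap J \subseteq T$. Let $l^*(J)$ be the maximal length of a chain of closed subsets from $J$ to $\emptyset$. If $J$ is not regular, then $J^2 \cap J = \emptyset$ and so $l^*(J) = |J|$. We begin with the additivity of length, which is known (see \cite{GL, CGMP}).

\begin{lem}\label{l:add}
If $S$ is a finite semigroup, then $l(S)+1 = \sum_J l^*(J)$.
\end{lem}

\begin{proof}
Append $\emptyset$ to a chain of subsemigroups. Each term meets each $\J$-class in a closed subset, and at least one of these intersections changes at every step. Hence $l(S)+1 \leqs \sum_J l^*(J)$. Conversely, list the classes as $J_1, J_2, \ldots$ so that each initial union is an ideal. If $T \subseteq J_t$ is closed, then $J_1 \cup \cdots \cup J_{t-1} \cup T$ is closed under multiplication, so chains in the separate classes can be concatenated.
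\end{proof}

\begin{lem}\label{l:area}
Let $J$ be a regular $\J$-class with an admissible order.
\begin{itemize}
\item[{\rm (i)}] A row which precedes the $t$-th column from the end is adjacent to none of the last $t$ columns.
\item[{\rm (ii)}] Suppose there is a random adjacent pair $(i,\lambda)$ in which $i$ and $\lambda$ are each uniformly distributed. Then the area is at most $\frac{1}{2}r_Jc_J$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), let $(i',\lambda')$ be an independent copy of $(i,\lambda)$. Since $\lambda<i$ and $\lambda'<i'$, the events $i<\lambda'$ and $i'<\lambda$ are disjoint. Each has probability equal to the area divided by $r_Jc_J$.
\end{proof}

We will need two results from the literature. Two families of sets are \emph{cross-intersecting} if every member of one meets every member of the other. For a finite set $A$ of positive integers, put
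\[
v(A) = \sum_{i \in A}2^{-i}.
\]
The \emph{lexicographic order} lists sets by decreasing value of $v$. The following is Hilton's form of the Kruskal--Katona theorem \cite{Kruskal, Katona}; see \cite{FK}.

\begin{thm}\label{t:kk}
Let $n \geqs 2k$ and let $\mathcal{A}, \mathcal{B}$ be cross-intersecting families of $k$-subsets of $[n]$. Then the families consisting of the first $|\mathcal{A}|$ and the first $|\mathcal{B}|$ $k$-subsets in lexicographic order are also cross-intersecting.
\end{thm}

The second result is a special case of the junta theorem for multislices, due to Filmus, O'Donnell and Wu \cite{FOW}. It extends a theorem of Friedgut \cite{Fr}.

\begin{thm}\label{t:junta}
For all $K,\zeta>0$ there is an integer $s$ with the following property. Let $\chi$ be a uniformly random $3$-colouring of $[n]$ with prescribed colour class sizes, each at least $n/20$, and let $\tau$ be an independent uniformly random transposition. If $h$ is a $\{0,1\}$-valued function on these colourings and $\PP(h(\chi) \ne h(\chi^{\tau})) \leqs K/n$, then there is a $\{0,1\}$-valued function $h'$, depending only on the colours of at most $s$ fixed points, such that $\PP(h(\chi) \ne h'(\chi)) \leqs \zeta$.
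\end{thm}

From now on we set $p = 1/e$. For a finite set $X$, let $\mu_p$ be the distribution of the random subset containing each point independently with probability $p$. Let $\xi = \sum_{i \geqs 1}\xi_i2^{-i}$, where the digits $\xi_i \in \{0,1\}$ are independent and equal to $1$ with probability $p$. Then $F(x) = \PP(\xi \geqs x)$ is a continuous decreasing bijection of $[0,1]$, and so is
\[
\phi(\beta) = F(1-F^{-1}(\beta)).
\]

\begin{lem}\label{l:phi}
\mbox{ }
\begin{itemize}
\item[{\rm (i)}] If $\cX, \cY$ are cross-intersecting families of subsets of a finite set $X$, then $\mu_p(\cX) \leqs \phi(\mu_p(\cY))$.
\item[{\rm (ii)}] $\displaystyle \int_0^1 \phi(\beta)\,d\beta = \sum_{i \geqs 1}p^2(2p(1-p))^{i-1} = \frac{1}{e^2-2e+2}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), write $\mu_p(\cY) = F(y_0)$ and suppose that $\mu_p(\cX) > F(1-y_0)$. Then $y_0<1$. By continuity there is a dyadic rational $x \in (0,1-y_0)$ with $F(x)<\mu_p(\cX)$. Choose $d$ so large that $2^dx$ is an integer and $y = 1-2^{-d}-x$ exceeds $y_0$. Then $F(y)<\mu_p(\cY)$, and there is a set $D \subseteq [d]$ with $x = v(D)$ and $y = v([d] \setminus D)$.

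Regard $X$ as a subset of $[n]$, let $k = \lfloor pn \rfloor$, and let $\mathcal{A}$ and $\mathcal{B}$ consist of the $k$-sets whose intersection with $X$ lies in $\cX$ and $\cY$, respectively. As $n \to \infty$, their densities tend to $\mu_p(\cX)$ and $\mu_p(\cY)$, while the $k$-sets with $v \geqs x$ and with $v \geqs y$ have densities tending to $F(x)$ and $F(y)$. So for large $n$, Theorem \ref{t:kk} implies that these last two families are cross-intersecting. But $p<\frac{1}{2}$, so $D$ and $[d] \setminus D$ extend to disjoint $k$-sets. This is a contradiction.

For (ii), let $\xi'$ be an independent copy of $\xi$. Since $F(\xi')$ is uniform on $[0,1]$, the integral equals $\EE\,F(1-\xi') = \PP(\xi+\xi' \geqs 1)$. Up to a null event, $\xi+\xi' \geqs 1$ if and only if both digits are $1$ in the first position where the digits agree. This gives the series, whose sum is $p^2/(p^2+(1-p)^2)$.
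\end{proof}

A \emph{transversal} of a partition is a set containing exactly one point of each class.

\begin{lem}\label{l:match}
Let $j \geqs 3$ and let $\mathcal{D}$ be a family of $j$-subsets of a $2j$-set, of density $\alpha>0$. The probability that a uniformly random perfect matching has no transversal in $\mathcal{D}$ is at most $j^{-1/4}/\alpha$.
\end{lem}

\begin{proof}
For a perfect matching $M$, let $w(M)$ be the proportion of its transversals that lie in $\mathcal{D}$, so $\EE\,w = \alpha$. Consider the Markov chain on $j$-sets which passes from $D$ to a random matching with transversal $D$, and then to a random transversal $D'$ of that matching. Its transition matrix $L$ is symmetric, and $\EE\,w^2 = \langle 1_{\mathcal{D}}, L1_{\mathcal{D}} \rangle$ with respect to the uniform probability measure. If $|D \setminus D'| = i$, then $L(D,D') = 2^{-j}\binom{j}{i}^{-1}$, and for each $D$ there are $\binom{j}{i}^2$ such sets $D'$. Therefore
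\[
\tr L^2 = \binom{2j}{j}(j+1)4^{-j} \leqs \frac{j+1}{\sqrt{\pi j}}.
\]
Now $L$ commutes with the symmetric group of degree $2j$. The nontrivial constituents of the permutation module on $j$-sets have degrees $\binom{2j}{i}-\binom{2j}{i-1} \geqs 2j-1$, where $1 \leqs i \leqs j$. So every eigenvalue $\kappa$ of $L$ on the functions of mean zero satisfies $(2j-1)\kappa^2 \leqs \tr L^2$, whence $|\kappa| \leqs j^{-1/4}$. Thus $w$ has variance at most $j^{-1/4}\alpha$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:gen}}\label{ss:gen}

Fix a regular $\J$-class $J = I \times G \times \Lambda$. For a closed subset $T$, put $T_{i\lambda} = T \cap (\{i\} \times G \times \{\lambda\})$. Let $\Gamma(T)$ be the digraph on $I \sqcup \Lambda$ with an arc $\lambda \to i$ whenever $\lambda \sim i$, and an arc $i \to \lambda$ whenever $T_{i\lambda} \ne \emptyset$. By a \emph{component} we mean a strongly connected component.

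If the components are ordered so that all arcs between them point forwards, then $T$ is block triangular. This is our substitute for lying in a parabolic subgroup. The first lemma describes the diagonal blocks.

\begin{lem}\label{l:block}
Let $C$ be a component of $\Gamma(T)$ with more than one vertex. Then the sets $T_{i\lambda}$ with $i,\lambda \in C$ are nonempty and all have the same size. Those with $\lambda \sim i$ are pairwise isomorphic groups, and they embed in $G$.
\end{lem}

\begin{proof}
Let $T_C$ be the union of these sets. Multiplying along a walk from a row $i$ to a column $\lambda$ produces an element of $T_{i\lambda}$, so the sets are nonempty. Given rows $i,i'$ and columns $\lambda,\lambda'$ in $C$, choose $\mu, j \in C$ with $\mu \sim i$ and $\lambda \sim j$; this is possible since every vertex of $C$ lies on a cycle. Take $a \in T_{i'\mu}$ and $b \in T_{j\lambda'}$. Then $x \mapsto axb$ is an injection $T_{i\lambda} \to T_{i'\lambda'}$, and by symmetry it is a bijection.

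It follows that $T_C \cup \{0\}$ is a $0$-simple subsemigroup of the principal factor $J \cup \{0\}$. If $\lambda \sim i$, then $T_{i\lambda}$ is a nonempty subsemigroup of the finite group $\{i\} \times G \times \{\lambda\} \cong G$. So it is a subgroup, and it is a maximal subgroup of $T_C \cup \{0\}$. By Rees's theorem, all of these groups are isomorphic.
\end{proof}

\begin{prop}\label{p:class}
We have
\[
N(J)+1 \leqs l^*(J) \leqs N(J)+r_J+c_J-1+\min(r_J,c_J)\,l(G).
\]
\end{prop}

\begin{proof}
Take an admissible order of area $a(J)$ and let $U = \{(i,g,\lambda) : i<\lambda\}$. Then $|U| = N(J)$, and $U \ne J$ since there is at least one adjacent pair. If two elements $(i,g,\lambda)$ and $(j,h,\mu)$ of $U$ have their product in $J$, then $i<\lambda<j<\mu$. So the product lies in $U$, and the interval between its row and its column is longer than for either factor. List the elements of $U$ by decreasing length of this interval. Every initial segment of the list is closed, and the lower bound follows.

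Now let $J = T^0 \supset T^1 \supset \cdots \supset T^{\ell} = \emptyset$ be any chain of closed subsets, and write $\Gamma_t = \Gamma(T^t)$. Each $\Gamma_t$ is a subgraph of its predecessor, and the components of $\Gamma_{\ell}$ are single vertices. Order the components of $\Gamma_0$ so that all arcs between them point forwards. Inside each of them, order the components of $\Gamma_1$ in the same way, and continue. The result is a total order on $I \sqcup \Lambda$.

Suppose $x \to y$ is an arc of $\Gamma_t$ joining distinct components. This arc was present at the first stage at which $x$ and $y$ were separated, so $x<y$. Taking $t = \ell$, we see that the order is admissible. We now divide the steps $T^t \supset T^{t+1}$ into three types.
\begin{itemize}
\item[(a)] The step removes an element $(i,g,\lambda)$ with $i$ and $\lambda$ in distinct components of $\Gamma_t$. Then $i<\lambda$, so there are at most $N(J)$ such steps.
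\item[(b)] The components of $\Gamma_{t+1}$ differ from those of $\Gamma_t$. There are at most $r_J+c_J-1$ such steps.
\item[(c)] Neither (a) nor (b) holds.
\end{itemize}
For a vertex $x$, let $l_t(x)$ be the length of the group attached by Lemma \ref{l:block} to the component of $\Gamma_t$ containing $x$, with $l_t(x) = 0$ if this component is $\{x\}$. If $x$ lies in a nontrivial component of $\Gamma_{t+1}$, and $\lambda \sim i$ is an adjacent pair in it, then $T^{t+1}_{i\lambda} \leqs T^t_{i\lambda}$. Hence $l(G) \geqs l_t(x) \geqs l_{t+1}(x) \geqs 0$ in all cases.

A step of type (c) removes an element whose row and column lie in a common component $C$, and $C$ is still a component of $\Gamma_{t+1}$. By Lemma \ref{l:block} the group attached to $C$ becomes smaller, so $l_{t+1}(x)<l_t(x)$ for all $x \in C$. Since $C$ contains both a row and a column, there are at most $\min(r_J,c_J)\,l(G)$ steps of type (c).
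\end{proof}

Every finite semigroup has a regular $\J$-class, so Theorem \ref{t:gen} follows from Lemma \ref{l:add} and Proposition \ref{p:class}.

\subsection{Proof of Theorem \ref{t:tn}: the lower bound}\label{ss:lower}

We compose maps from left to right. The $\J$-classes of $T_n$ are the sets $J_k$ of maps of rank $k$, and they are all regular. The rows of $J_k$ are the partitions $\pi$ of $[n]$ into $k$ classes (the kernels), the columns are the $k$-subsets $A$ (the images), and the group is symmetric of degree $k$. Here $A \sim \pi$ if and only if $A$ is a transversal of $\pi$.

There are at most $n!$ rows and $2^n$ columns in total, so Theorem \ref{t:gen} gives
\begin{equation}\label{e:tn}
l(T_n) = N(T_n)+o(n^n).
\end{equation}
Moreover, if $f \in T_n$ is uniformly random, then $N(T_n)/n^n$ is the maximum of $\PP(\ker f < \im f)$ over all choices of an admissible order for each $J_k$.

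The \emph{shape} of a partition is the multiset of its class sizes. Call a shape \emph{typical} if
\begin{itemize}
\item[(T1)] the number of classes is within $n^{2/3}$ of $(1-p)n$;
\item[(T2)] the number of classes of size $1$ is within $n^{2/3}$ of $pn$;
\item[(T3)] there are at least $n/6$ classes of size $2$, and no class has size greater than $\log n$.
\end{itemize}
For $i = 0,1,2$, the number of points with exactly $i$ preimages under $f$ has mean $pn/i!+O(1)$. Its variance is $O(n)$, since altering one value of $f$ changes it by at most $2$. The probability that some point has at least $t$ preimages is at most $n/t!$. Hence $\ker f$ has typical shape with probability $1-o(1)$. Given the shape, with $k$ classes say, $\ker f$ and $\im f$ are independent, and they are uniform among the partitions of that shape and among the $k$-sets, respectively.

Let ${\rm sing}(\pi)$ be the union of the classes of size $1$. If $A \sim \pi$, then ${\rm sing}(\pi)$ is disjoint from $[n] \setminus A$, and thus
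\[
v([n] \setminus A) < 1-v({\rm sing}(\pi)).
\]
So we obtain an admissible order by placing each column $A$ at the real number $v([n] \setminus A)$ and each row $\pi$ at $1-v({\rm sing}(\pi))$, with rows first in the event of a tie.

Put $x = {\rm sing}(\ker f)$ and $y = [n] \setminus \im f$, so $\ker f<\im f$ if and only if $v(x)+v(y) \geqs 1$. This holds if some $i$ lies in $x \cap y$ and each of $1, \ldots, i-1$ lies in exactly one of $x$ and $y$. For fixed $d$, (T1) and (T2) show that the distribution of $(x \cap [d], y \cap [d])$ tends to $\mu_p \times \mu_p$. Therefore
\[
\liminf_{n \to \infty}\frac{l(T_n)}{n^n} \geqs \sum_{i=1}^{d}p^2(2p(1-p))^{i-1}.
\]
Letting $d \to \infty$ and using Lemma \ref{l:phi}(ii), we obtain the lower bound.

\subsection{Proof of Theorem \ref{t:tn}: the upper bound}\label{ss:upper}We must show that no order does substantially better than the one above. The main step is the following inequality.

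\begin{prop}\label{p:iso}
Let $\e>0$ and let $n$ be sufficiently large in terms of $\e$. Let $\pi$ be a uniformly random partition of $[n]$ of a given typical shape with $k$ classes, and let $\cS$ be a family of $k$-subsets of density $\beta$. Then
\[
\PP(\mbox{$\pi$ has no transversal in $\cS$}) \leqs \phi(\beta)+\e.
\]
\end{prop}

The proof requires two lemmas. In both of them, $\cS$ is a family of $k$-subsets of $[n]$, where $n/2 \leqs k \leqs 2n/3$. For $B \subseteq X \subseteq [n]$, put
\[
\cS_{X,B} = \{A \setminus X \,:\, A \in \cS,\; A \cap X = B\},
\]
which we view as a family of $(k-|B|)$-subsets of $[n] \setminus X$. We say that $\cS$ is \emph{$(s,\eta)$-robust} if $\cS_{X,B}$ has density at least $\eta$ whenever $|X| \leqs s$ and $B \subseteq X$.

\begin{lem}\label{l:reg}
For every positive integer $s$ and every $\eta>0$, there is a constant $C$ such that the following holds for large $n$. For each $\cS$ there is a set $X$ with $|X| \leqs C$ such that, with probability at least $1-\eta$ over a uniformly random $k$-set $A$, the family $\cS_{X,A \cap X}$ is $(s,\eta)$-robust or has density less than $2\eta$.
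\end{lem}

\begin{proof}
Define $E(X) = \EE\left[\PP(A \in \cS \mid A \cap X)^2\right] \in [0,1]$, and start with $X = \emptyset$. Suppose $X$ does not have the required property. Call $B \subseteq X$ \emph{bad} if $\cS_{X,B}$ has density at least $2\eta$ and is not $(s,\eta)$-robust. For each bad $B$ there are sets $B' \subseteq R_B \subseteq [n] \setminus X$, with $|R_B| \leqs s$, such that the additional condition $A \cap R_B = B'$ lowers the density to less than $\eta$. If $n$ is large in terms of $|X|$ and $s$, this condition has probability at least $4^{-s}$, given $A \cap X = B$.

Let $X'$ be the union of $X$ and all the sets $R_B$, so $|X'| \leqs |X|+2^{|X|}s$. Now $E(X')-E(X)$ is the mean square of the change in the conditional density, and $A \cap X$ is bad with probability greater than $\eta$. Hence $E(X')-E(X) \geqs 4^{-s}\eta^3$. Replace $X$ by $X'$ and repeat. The process stops after at most $4^s\eta^{-3}$ rounds.
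\end{proof}

A \emph{$j$-cube} is a pair $Q = (A_0,M)$, where $M$ is a set of $j$ disjoint $2$-subsets of $[n]$, and $A_0$ is a $(k-j)$-set disjoint from all of them. Its \emph{vertices} are the $k$-sets obtained by adding to $A_0$ one point from each pair in $M$. The symmetric group acts transitively on the $j$-cubes.

\begin{lem}\label{l:hit}
For all $\e,\eta \in (0,1)$ there is an integer $s$ such that the following holds for large $n$. If $\cS$ is $(s,\eta)$-robust and $m = \lfloor n/10 \rfloor$, then a uniformly random $m$-cube has a vertex in $\cS$ with probability at least $1-2\e$.
\end{lem}

\begin{proof}
Let $s$ be given by Theorem \ref{t:junta}, with $K = 300/\e$ and $\zeta = \e\eta/8$. Put $g(Q) = 1$ if $Q$ has a vertex in $\cS$, and $g(Q) = 0$ otherwise, and let $u_j$ be the mean of $g$ over the $j$-cubes.

Write $Q' \leqs Q$ if every vertex of $Q'$ is a vertex of $Q$. If $Q' \leqs Q$ are random, with $Q'$ a uniform $j'$-cube and $Q$ a uniform $j$-cube, then $g(Q') \leqs g(Q)$ and so
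\begin{equation}\label{e:mono}
\PP(g(Q) \ne g(Q')) = u_j-u_{j'}.
\end{equation}
In particular, $0 \leqs u_0 \leqs \cdots \leqs u_m \leqs 1$. For large $n$ there are at least $n/25$ integers $j$ with $m/2+2 \leqs j \leqs m-1$, so we can fix one of them with $u_{j+1}-u_{j-2} \leqs 75/n$.

Let $Q = (A_0,M)$ be a uniform $j$-cube and let $\tau = (a\;b)$ be an independent uniform transposition. We claim that
\begin{equation}\label{e:inf}
\PP(g(Q) \ne g(Q^{\tau})) \leqs 150/n.
\end{equation}
Call a point \emph{inner} if it lies in $A_0$, \emph{paired} if it lies in a member of $M$, and \emph{outer} otherwise. Write $b'$ for the partner of a paired point $b$. We have $Q^{\tau} = Q$ if $a$ and $b$ are both inner, both outer, or partners. In each remaining case, up to interchanging $a$ and $b$, the following cube $Q'$ is comparable with both $Q$ and $Q^{\tau}$:
\[
\begin{array}{lll} \hline
a & b & Q' \\ \hline
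\mbox{inner} & \mbox{outer} & (A_0 \setminus \{a\},\; M \cup \{\{a,b\}\}) \\
\mbox{inner} & \mbox{paired} & (A_0 \cup \{b\},\; M \setminus \{\{b,b'\}\}) \\
\mbox{outer} & \mbox{paired} & (A_0 \cup \{b'\},\; M \setminus \{\{b,b'\}\}) \\
\mbox{paired} & \mbox{paired} & (A_0 \cup \{a,b\},\; M \setminus \{\{a,a'\},\{b,b'\}\}) \\ \hline
\end{array}
\]
Conditional on any one of these cases, each of $Q$, $Q^{\tau}$ and $Q'$ is uniformly distributed, by symmetry. Two applications of \eqref{e:mono} bound the conditional probability by $2(u_{j+1}-u_{j-2})$, and \eqref{e:inf} follows.

Let $\chi$ be the colouring of $[n]$ by the labels inner, outer and paired. It is uniform among the colourings with class sizes $k-j$, $n-k-j$ and $2j$, all of which are at least $n/20$. Put $\bar{g}(\chi) = \EE[g(Q) \mid \chi]$. By \eqref{e:inf} we have $\EE\,|\bar{g}(\chi)-\bar{g}(\chi^{\tau})| \leqs 150/n$. If $h_{\theta}$ is the indicator function of $\bar{g} \geqs \theta$, then this expectation equals
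\[
\int_0^1 \PP(h_{\theta}(\chi) \ne h_{\theta}(\chi^{\tau}))\,d\theta.
\]
So there exists $\theta \in [1-\e,1-\e/2]$ such that $h = h_{\theta}$ satisfies the hypothesis of Theorem \ref{t:junta}. Let $h'$ be the resulting approximation, which depends only on the colours of a set $R$ with $|R| \leqs s$.

Suppose that $\PP(h=0) \geqs \e$. Then $\PP(h'=0) \geqs \e/2$, while $\PP(h=1,\,h'=0) \leqs \zeta$. Hence there is a colouring $\chi_0$ of $R$, occurring with positive probability, such that
\begin{equation}\label{e:small}
\PP(h(\chi) = 1 \mid \chi|_R = \chi_0) \leqs \eta/4.
\end{equation}
Let $A$ be the union of $A_0$ and a uniformly random set of $j$ paired points, and put $\alpha(\chi) = \PP(A \in \cS \mid \chi)$. Given $\chi|_R$ and $A \cap R$, the set $A \setminus R$ is uniform among the subsets of $[n] \setminus R$ of its size. Since $\cS$ is robust, it follows that $\EE[\alpha(\chi) \mid \chi|_R = \chi_0] \geqs \eta$. Therefore $\alpha(\chi) \geqs \eta/2$ with conditional probability at least $\eta/2$.

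Given $\chi$, the set $M$ is a uniform perfect matching of the paired points. So if $\alpha(\chi) \geqs \eta/2$ and $n$ is large, then Lemma \ref{l:match} gives
\[
\bar{g}(\chi) \geqs 1-2j^{-1/4}/\eta \geqs \theta,
\]
that is, $h(\chi) = 1$. This contradicts \eqref{e:small}. We conclude that $\PP(h=0)<\e$, whence $u_m \geqs u_j \geqs (1-\e)\theta \geqs 1-2\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:iso}]
We may assume $\e<1$. Since $\phi$ is decreasing and uniformly continuous, there exists $\eta \in (0,1)$, depending only on $\e$, such that $\phi(\beta') \leqs \phi(\beta)+\e/2$ whenever $\beta' \geqs \beta-4\eta$. Let $s$ be given by Lemma \ref{l:hit} for the parameters $\e/8$ and $\eta$. Note that $\frac{1}{2}<1-p<\frac{2}{3}$, so by (T1) our two lemmas apply to $\cS$, and also to its restrictions $\cS_{X,B}$ with $|X|$ bounded.

Let $X$ be the set provided by Lemma \ref{l:reg}, and define
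\begin{align*}
\cY & = \{y \subseteq X \,:\, \mbox{$\cS_{X,X \setminus y}$ is $(s,\eta)$-robust}\}, \\
\cX & = \{x \subseteq X \,:\, \mbox{$x \cap y \ne \emptyset$ for all $y \in \cY$}\}.
\end{align*}
If $A$ is a uniform $k$-set, then $\beta \leqs \PP(X \setminus A \in \cY)+3\eta$. As $|X|$ is bounded, the distribution of $X \setminus A$ is within $o(1)$ of $\mu_p$. So $\mu_p(\cY) \geqs \beta-4\eta$ for large $n$, and Lemma \ref{l:phi}(i) yields
\[
\mu_p(\cX) \leqs \phi(\beta)+\e/2.
\]
By (T2), the distribution of $X \cap {\rm sing}(\pi)$ is also within $o(1)$ of $\mu_p$. By (T3), the points of $X$ lie in distinct classes of $\pi$ with probability $1-o(1)$.

Now fix $x \subseteq X$ with $x \not\in \cX$, and choose $y \in \cY$ disjoint from $x$. Condition on the event that $X \cap {\rm sing}(\pi) = x$ and the points of $X$ lie in distinct classes. It suffices to show that $\pi$ then has a transversal in $\cS$ with probability at least $1-\e/4$.

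Put $m = \lfloor (n-|X|)/10 \rfloor$. Using (T3), choose uniformly a set $M$ of $m$ classes of size $2$ that are disjoint from $X$. Every other class that is disjoint from $X \setminus y$ contains a point outside $X$, because no point of $y$ forms a class by itself. Choose such a point uniformly from each of these classes, and let $A_0$ be the set of chosen points.

Then $(A_0,M)$ is an $m$-cube on $[n] \setminus X$, whose vertices have size $k-|X \setminus y|$. Adding $X \setminus y$ to any vertex gives a transversal of $\pi$. The distribution of the cube is invariant under all permutations of $[n] \setminus X$, so it is uniform. By Lemma \ref{l:hit}, it has a vertex in $\cS_{X,X \setminus y}$ with probability at least $1-\e/4$, as required.
\end{proof}

We can now complete the proof of Theorem \ref{t:tn}. Fix an admissible order for each $J_k$, let $f \in T_n$ be uniformly random, and condition on a typical shape for $\ker f$, with $k$ classes. Put $c = \binom{n}{k}$. By Lemma \ref{l:area}(i), and Proposition \ref{p:iso} applied to the last $t$ columns for each $t$, the conditional probability that $\ker f<\im f$ is at most
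\[
\frac{1}{c}\sum_{t=1}^{c}\left(\phi(t/c)+\e\right) \leqs \int_0^1\phi(\beta)\,d\beta+\e.
\]
The other shapes have total probability $o(1)$, and $\e$ is arbitrary. The upper bound now follows from \eqref{e:tn} and Lemma \ref{l:phi}(ii).

\subsection{Proof of Theorem \ref{t:on}}

The semigroup $O_n$ is regular, of order $\binom{2n-1}{n}$, and its $\J$-classes $J_k$ are again determined by rank. The groups are trivial, the rows of $J_k$ are the $\binom{n-1}{k-1}$ partitions of $[n]$ into $k$ intervals, and the columns are the $k$-subsets. Adjacency is as in $T_n$. By Theorem \ref{t:gen},
\[
l(O_n) = \sum_{k}a(J_k)+O(2^n).
\]

Choose a $k$-set $A = \{a_1<\cdots<a_k\}$ and an index $t \in [k]$ uniformly and independently. Let $\pi$ be the partition whose first $k-1$ intervals end at
\[
a_1, \ldots, a_{t-1},\; a_{t+1}-1, \ldots, a_k-1.
\]
Then $A \sim \pi$. In terms of indicator words, we have deleted a random letter $1$ from a random word of length $n$ and weight $k$. Each word of length $n-1$ and weight $k-1$ arises in exactly $n$ ways, so $\pi$ is uniform. Hence $a(J_k) \leqs \frac{1}{2}|J_k|$, by Lemma \ref{l:area}(ii).

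For the lower bound, let $H = [\lfloor n/2 \rfloor]$. Put $z(A) = |A \cap H|$ and let $z(\pi)$ be the number of intervals of $\pi$ that meet $H$. If $A \sim \pi$, then $z(A) \leqs z(\pi) \leqs z(A)+1$. So ordering by $z$, with columns first in the event of a tie, is admissible. With $(\pi,A)$ as above and $A'$ an independent uniform $k$-set, we get
\[
\frac{a(J_k)}{|J_k|} \geqs \PP(z(A)+1<z(A')) \geqs \frac{1}{2}-\frac{3}{2}\max_t \PP(z(A) = t).
\]
The variable $z(A)$ is hypergeometric, and the maximum is $O(n^{-1/2})$ for $n/4 \leqs k \leqs 3n/4$. The remaining ranks contain an exponentially small proportion of $O_n$, and the result follows.

\section{Matrix semigroups}\label{s:mat}

It remains to prove Theorem \ref{t:mat}. Throughout this section $q$ is fixed, and implied constants may depend on it. Note that $\gamma_q>\frac{1}{4}$.

Let $V = \F_q^n$ and let $J_j$ be the $\J$-class of matrices of rank $n-j$. Its rows are the subspaces $K$ of dimension $j$, its columns are the subspaces $W$ of codimension $j$, and its group is ${\rm GL}_{n-j}(q)$. We have $W \sim K$ if and only if $K \cap W = 0$. There are at most $4q^{j(n-j)}$ rows, and equally many columns, so $|J_j| \leqs 16q^{n^2-j^2}$. Since $a(J_0) = a(J_n) = 0$, Theorem \ref{t:gen} gives
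\begin{equation}\label{e:mat}
l(M_n(q)) = \sum_{j=1}^{n-1}N(J_j)+O(n^3q^{n^2/4}).
\end{equation}

\begin{lem}\label{l:flag}
We have $\displaystyle a(J_1) = \sum_{d=1}^{n-1}q^{n-d-1}\,\frac{q^d-1}{q-1}$.
\end{lem}

\begin{proof}
In an admissible order, each hyperplane contains all the $1$-spaces that precede it. The spans of the initial segments of rows form a chain, which we extend to a complete flag $0 = V_0<\cdots<V_n = V$. For a hyperplane $W$, let $d(W)$ be maximal with $V_{d(W)} \leqs W$. The rows preceding $W$ lie in $V_{d(W)}$, and exactly $q^{n-d-1}$ hyperplanes have $d(W) = d$. This gives the upper bound.

Conversely, given a complete flag, place each $1$-space at the least $d$ for which it lies in $V_d$, and each hyperplane $W$ at $d(W)+\frac{1}{2}$. Breaking ties arbitrarily gives an admissible order with the stated area.
\end{proof}

Since $|{\rm GL}_{n-1}(q)| = (\gamma_q+o(1))q^{(n-1)^2}$, we see that $N(J_1)$ supplies the main term in Theorem \ref{t:mat}. The next lemma will show that the other classes are negligible.

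\begin{lem}\label{l:cross}
Let $1 \leqs j \leqs n-1$. Let $\cK$ and $\cW$ be families of subspaces of dimension $j$ and codimension $j$, with densities $\alpha, \beta>0$, such that $K \cap W \ne 0$ for all $K \in \cK$ and $W \in \cW$.
\begin{itemize}
\item[{\rm (i)}] We have $\alpha\beta \leqs 96q^{2j-n}$.
\item[{\rm (ii)}] Fix $j \geqs 2$ and $0<\e<\frac{1}{2}$. If $n$ is sufficiently large and $q^{-(1-\e)n} \leqs \beta \leqs q^{-\e n}$, then $\alpha\beta \leqs \e q^{-n}$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $2j<n$. Let $X$ be uniform among the $n \times j$ matrices whose column space lies in $\cK$. Independently, let $Y$ be uniform among the $j \times n$ matrices whose kernel lies in $\cW$. These sets of matrices have densities at least $\alpha/4$ and $\beta/4$, and $YX$ is always singular.

Fix a nontrivial additive character $\psi$ of $\F_q$, and for $B \in M_j(q)$ put $\theta(B) = \EE\,\psi(\tr(BYX))$. Fewer than three quarters of the matrices in $M_j(q)$ are singular, so Parseval's identity and the Cauchy--Schwarz inequality give $\sum_B|\theta(B)|^2 \geqs \frac{4}{3}$. That is,
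\begin{equation}\label{e:pars}
\sum_{B \ne 0}|\theta(B)|^2 \geqs \frac{1}{3}.
\end{equation}
If $B$ has rank $s$, then the bilinear form $\tr(BYX)$ has rank $ns$. So the matrix with entries $\psi(\tr(BYX))$, indexed by all $X$ and $Y$, has operator norm $q^{nj-ns/2}$. It follows that $|\theta(B)|^2 \leqs 16q^{-ns}/(\alpha\beta)$. At most $q^{2js}$ matrices $B$ have rank $s$, and thus
\begin{equation}\label{e:rank}
\sum_{{\rm rank}(B) \geqs s}|\theta(B)|^2 \leqs \frac{32q^{(2j-n)s}}{\alpha\beta}.
\end{equation}
Part (i) follows from \eqref{e:pars} and \eqref{e:rank}, with $s=1$.

Now consider (ii), allowing constants to depend on $j$ and $\e$, and suppose that $\alpha\beta>\e q^{-n}$. By \eqref{e:pars} and \eqref{e:rank} with $s=2$, some $B$ of rank $1$ satisfies $|\theta(B)|^2 \geqs \frac{1}{4}q^{-2j}$. Here $\theta(B) = \EE\,\psi(y(x))$, where $x$ is a uniform nonzero vector in a uniform member of $\cK$, and $y$ is an independent uniform nonzero functional vanishing on a uniform member of $\cW$.

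For $0 \ne x \in V$, let $\rho(x)$ be the proportion of the $j$-spaces containing $x$ that belong to $\cK$. The distributions $\mu$ and $\nu$ of $x$ and $y$ satisfy
\[
\mu(x) = \frac{\rho(x)}{(q^n-1)\alpha}, \qquad \nu(y) \leqs \frac{1}{(q^n-1)\beta}.
\]
Therefore
\[
|\theta(B)|^2 \leqs q^n\sum_x\mu(x)^2\sum_y\nu(y)^2 \leqs \frac{q^n\,\EE\,\rho(x)}{(q^n-1)^2\alpha\beta},
\]
and so $\EE\,\rho(x) \geqs 2c$ for some constant $c>0$. Call a vector $x$ \emph{heavy} if $\rho(x) \geqs c$. The heavy vectors have $\mu$-measure at least $c$, so there are at least $c(q^n-1)\alpha$ of them. Hence they span a subspace $U$ whose dimension $d$ satisfies $q^{-d} = O(\beta)$.

Let $x$ be heavy. In $V/\langle x \rangle$, the images of the members of $\cK$ containing $x$ form a family of $(j-1)$-spaces of density at least $c$. Each of them meets nontrivially the image of each $W \in \cW$ with $x \not\in W$, and the latter images have codimension $j-1$. The map taking $W$ to its image has fibres of constant size on the subspaces not containing $x$. So by (i), the family $\{W \in \cW : x \not\in W\}$ has density $O(q^{-n})$.

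Apply this to a basis of $U$ consisting of heavy vectors. The subspaces of codimension $j$ containing $U$ have density at most $q^{-jd} \leqs q^{-2d}$, so
\[
\beta \leqs O(nq^{-n})+O(\beta^2).
\]
For large $n$, this is incompatible with $q^{-(1-\e)n} \leqs \beta \leqs q^{-\e n}$.
\end{proof}

We are now in a position to prove Theorem \ref{t:mat}. Take an admissible order of maximal area for $J_j$. Let $c$ be the number of columns, and let $\alpha_t$ be the proportion of rows preceding the $t$-th column from the end, so that
\[
\frac{N(J_j)}{|J_j|} = \frac{1}{c}\sum_{t=1}^{c}\alpha_t.
\]
By Lemma \ref{l:area}(i), we may apply Lemma \ref{l:cross} with $\alpha = \alpha_t$ and $\beta = t/c$ whenever $\alpha_t>0$. The terms with $t \leqs cq^{-n}$ contribute at most $q^{-n}$ to the right hand side. For the others, part (i) gives $\alpha_t/c \leqs 96q^{2j-n}/t$, so they contribute at most $96q^{2j-n}(1+n\log q)$. Hence, uniformly in $j$,
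\begin{equation}\label{e:unif}
N(J_j) = O\left(q^{2j-j^2} \cdot nq^{n^2-n}\right).
\end{equation}

Finally, fix $j \geqs 2$ and $0<\e<\frac{1}{2}$. By part (i), the two ranges $q^{-n}<t/c<q^{-(1-\e)n}$ and $t/c>q^{-\e n}$ together contribute at most $192q^{2j-n}(1+\e n\log q)$. By part (ii), the range between them contributes at most $\e q^{-n}(1+n\log q)$ when $n$ is large. Since $\e$ is arbitrary, $N(J_j) = o(nq^{n^2-n})$ for each fixed $j \geqs 2$. The series $\sum_j q^{2j-j^2}$ converges, so \eqref{e:unif} implies that
\[
\sum_{j=2}^{n-1}N(J_j) = o(nq^{n^2-n}).
\]
Together with \eqref{e:mat} and Lemma \ref{l:flag}, this proves Theorem \ref{t:mat}.

\end{document}
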